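\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\B}{{\bf B}_2^d}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\vr}{vr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\absconv}{abs\,conv}
\newcommand{\proof}{\noindent{\bf Proof:}\ \ }
\newcommand{\qed}{\hfill$\Box$\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\title{On the volume ratio of convex bodies\footnote{Keywords: volume ratio, polytope with few vertices, Gaussian measure, Chevet's inequality. Mathematics Subject Classification: 52A23, 52A38, 46B06, 46B09.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
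The volume ratio $\vr(K,L)$ measures how much of a convex body $K\subset\R^d$ can be filled by an affine image of a convex body $L$. We prove that for all $K$ and $L$
$$
\vr(K,L)\le C\sqrt d\,(\ln d)^{2/5}(\ln\ln d)^{1/10}.
$$
Thus the recent bound $C\sqrt{d\ln d}$, which is what the method of random rotations gives, is not sharp. We approximate $L$ and the polar of $K$ by polytopes with few vertices, and condition a Gaussian matrix to behave well at these vertices. Whether the logarithmic factor can be removed altogether remains open.
\end{abstract}

\section{Introduction}

Let $K$ and $L$ be convex bodies in $\R^d$. Among the affine images of $L$ inside $K$ we look for the largest one, and define the {\it volume ratio}
$$
\vr(K,L)=\inf\left\{\left(\frac{\vol (K)}{\vol (TL)}\right)^{1/d}\ \Big|\ T\mbox{ is affine and } TL\subset K\right\}.
$$
This number depends only on the affine classes of $K$ and $L$, and the problem is to find how large it can be. A cube and a ball give order $\sqrt d$, and in fact for every $K$ some $L$ gives at least this order \cite{GMP1}. Giannopoulos and Hartzoulaki \cite{GH} proved that $\vr(K,L)\le C\sqrt d\ln d$. The best estimate known to us is $C\sqrt{d\ln d}$, obtained in 2026 by Galicer, Merzbacher and Pinasco \cite{GMP2}. Our main result, proved in Section~5, is the following.

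\medskip
\noindent{\bf Theorem A\ } {\it There is an absolute constant $C$ such that for every $d\ge3$ and all convex bodies $K,L\subset\R^d$ one has
$$
\vr(K,L)\le C\sqrt d\,(\ln d)^{2/5}(\ln\ln d)^{1/10}.
$$}

Both earlier proofs rotate $L$ at random. This cannot give less than $\sqrt{d\ln d}$, even for a cross-polytope inside a cube, because the largest entry of a random orthogonal matrix has order $\sqrt{(\ln d)/d}$. The operators behind Theorem~A come from an event of very small probability. We fall short of the following natural statement, which is left open in \cite{GMP2} as well.

\medskip
\noindent{\bf Conjecture B\ } {\it For all convex bodies $K,L\subset\R^d$ one has $\vr(K,L)\le C\sqrt d$.}
\medskip

Our approach resembles the work of Bezdek and Litvak \cite{BL} on the vertex index. That work uses two ideas. A body can be replaced, at a controlled cost, by a polytope with few vertices \cite{Ru}. The polar of such a polytope is an intersection of few strips, and hence is large \cite{BP}. Our proof has two similar steps, the second in the space of operators. The factor $\sqrt d$ lost in \cite{BL} by passing to a polytope is too large for our purpose; we allow a small Euclidean error instead. This is done in the next result, a short form of Theorem~\ref{approx}.

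\medskip
\noindent{\bf Theorem C\ } {\it Let $d$ be large, $m=\lceil 32\ln\ln d\rceil$ and $1\le s\le(\ln d)^{1/10}$. Every $0$-symmetric convex body in $\R^d$ has a linear image $A\subset\B$ with $\vol(A)^{1/d}\ge c/d$ such that
$$
A\subset Cs^2\sum_{j=0}^J2^{-j}P_j+\frac5s\,\B+E .
$$
Here $P_j\subset A$ is the absolute convex hull of at most $d\exp(2^{j+1}m)$ points, and $E$ is a subspace of dimension at most $4d(\ln d)^{-8}$.}

\section{Notations}

We write $|\cdot|$ and $\la\cdot,\cdot\ra$ for the Euclidean norm and the inner product, $\B$ for the unit ball, and $\preceq$ for the order on symmetric matrices. The singular values of a matrix are $s_1\ge\dots\ge s_d$, and $\|\cdot\|_{HS}$ is the Hilbert--Schmidt norm. For a $0$-symmetric convex body $K$, its polar is $K^\circ$ and its norm is $\|\cdot\|_K$. The convex hull of $W\cup-W\cup\{0\}$ is $\absconv W$. The least number of translates of $K$ covering $A$ is $N(A,K)$.

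The standard Gaussian measure, on vectors or on $d\times d$ matrices, is $\gamma$. The letters $g$ and $G$ denote a random vector and a random matrix with this law. For a bounded set $A$ we put
$$
w(A)=\E\sup_{a\in A}\la g,a\ra,\qquad \rad(A)=\sup_{a\in A}|a|.
$$
If $H$ is closed and convex, $p_H(x)$ is the point of $H$ nearest to $x$. Both $p_H$ and $x\mapsto x-p_H(x)$ are $1$-Lipschitz.

The letters $c,C$ stand for positive absolute constants that may change from line to line. By John's theorem $\vr(K,L)\le d^2$, so we always assume that $d$ exceeds a suitable absolute constant. Throughout,
$$
\ell=\ln d,\qquad m=\lceil32\ln\ell\rceil,\qquad m_j=2^jm .
$$
In particular $e^{-m/4}\le\ell^{-8}$.

\section{Preliminary results and relations to other problems}

We first list the known results that we use. Those without a reference can be found in \cite{AGM}.

\begin{itemize}
\item[(a)] If the barycenter of $K$ is $0$, then $\vol(K\cap-K)\ge2^{-d}\vol(K)$ (Milman--Pajor). For every convex body, $\vol(L-L)\le4^d\vol(L)$ (Rogers--Shephard). For $0$-symmetric $L$, $(\vol(L)\vol(L^\circ))^{1/d}\ge c/d$ (Bourgain--Milman).
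\item[(b)] Every $0$-symmetric convex body has a linear image $K$ such that $N(K,t\B)$ and $N(\B,tK)$ are at most $e^{Cd/t}$ for all $t\ge1$ (Pisier \cite{Pi}).
\item[(c)] The set $A$ has an $\varepsilon$-net of cardinality at most $\exp(Cw(A)^2/\varepsilon^2)$ (Sudakov). If $\Phi$ is $1$-Lipschitz, then $w(\Phi(A))\le w(A)$ (Sudakov--Fernique). Also (Chevet),
$$
\E\sup_{a\in A,\,b\in B}\la Ga,b\ra\le\rad(A)\,w(B)+\rad(B)\,w(A).
$$
\item[(d)] For closed $0$-symmetric convex sets $S_i$ one has $\gamma(\bigcap_i S_i)\ge\prod_i\gamma(S_i)$ (Royen \cite{Ro}). For $\gamma$ and strips this is \v Sid\'ak's lemma. It plays here the role that the estimate of \cite{BP} plays in \cite{BL}.
\item[(e)] Let $K$ be a convex body, and let $F$ be the gradient of a convex function that maps $\gamma$ to the normalized restriction of $\gamma$ to $K$. Then $F$ is $1$-Lipschitz (Caffarelli \cite{Ca}), and $\E|F(g)-g|^2\le2\ln(1/\gamma(K))$ (Talagrand \cite{Ta}).
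\item[(f)] For independent identically distributed random symmetric $d\times d$ matrices $Z_1,\dots,Z_k$ one has $\E\tr e^{Z_1+\dots+Z_k}\le d\,\|\E e^{Z_1}\|^k$ (Ahlswede--Winter \cite{AW}).
\item[(g)] The smallest singular value of a $d\times n$ standard Gaussian matrix, $n\le d$, is at least $\sqrt d-\sqrt n-t$ with probability at least $1-e^{-t^2/2}$ (see \cite{DS}).
\end{itemize}

The volume ratio is closely tied to the problem of finding a position in which a body has small mean width. We use Bobkov's position of maximal Gaussian measure \cite{Bo}. Paouris and Pathak \cite{PP} obtained optimal mean width estimates in this position, and we claim no novelty for the next theorem. We prove it in order to have the exact form needed below. The comparison of a martingale with a Gaussian vector follows the approach of Eldan and Lehec \cite{EL}.

\begin{theorem}\label{reg}
Every $0$-symmetric convex body in $\R^d$ has a linear image $K$ such that
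\begin{itemize}
\item[(i)] $\vol(K)^{1/d}\le C$ and $\B\subset K$;
\item[(ii)] $w(K^\circ)\le C\sqrt\ell$;
\item[(iii)] $\gamma(7\sqrt k\,K)\ge\exp(-2de^{-k})$ for every integer $k\ge1$.
\end{itemize}
\end{theorem}

We call a body with these three properties {\it regular}.

\medskip
\proof
{\it The position.} Take the image given by (b) and multiply it by $2t\sqrt d$. The resulting body $K$ satisfies $\vol(K)^{1/d}\le Ct$, and $e^{Cd/t}$ of its translates cover $2\sqrt d\,\B$. No translate of $K$ has larger Gaussian measure than $K$, so $\gamma(K)\ge\frac34e^{-Cd/t}$. We fix an absolute $t$ for which this is at least $\exp(-10^{-5}d)$.

Now replace $K$ by a volume preserving linear image of maximal Gaussian measure. It exists, since very thin images have small measure. Differentiating $\gamma(e^{\tau H}K)$ at $\tau=0$ for symmetric $H$ with trace zero shows that $\int_Kx\otimes x\,d\gamma$ is a multiple of the identity.

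Let $F:\R^d\to K$ be the map in (e). It is odd, $0\preceq DF\preceq Id$, and $\E F(g)\otimes F(g)=\alpha\,Id$. By (e), $\sqrt\alpha\ge1-\sqrt{2\cdot10^{-5}}$, so $\alpha\ge0.99$. The Gaussian Poincar\'e inequality gives
$$
\E DF(g)\succeq\E (DF(g))^2\succeq0.99\,Id .
$$
For a unit vector $\theta$, Gaussian integration by parts yields
$$
0.99\le\E\la F(g),\theta\ra\la g,\theta\ra\le\sqrt{2/\pi}\,\max_{x\in K}\la x,\theta\ra .
$$
This proves (i).

\smallskip
{\it A distance estimate.} We claim that for every integer $k\ge1$
\begin{equation}\label{dist}
\E\dist(g,\sqrt{2k}\,K)^2\le de^{-k}.
\end{equation}
Let $W^0,\dots,W^k$ be independent Brownian motions in $\R^d$. For $1\le r\le k$ we have $F(W^r_1)=\int_0^1A^r_t\,dW^r_t$, where $A^r_t$ is the conditional expectation of $DF(W^r_1)$ given the past at time $t$. Put
$$
X=\frac1{\sqrt k}\sum_{r=1}^kF(W^r_1)\in\sqrt k\,K,\qquad S_t=\frac1k\sum_{r=1}^k(A^r_t)^2 .
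$$
For fixed $t$ the matrices $Z_r=Id-(A_t^r)^2$ are independent and identically distributed. They satisfy $0\preceq Z_r\preceq Id$ and $\E Z_r\preceq2\E(Id-A^r_t)\preceq0.02\,Id$. Hence
$$
\E e^{3Z_r}\preceq(1+0.02(e^3-1))\,Id\preceq e^{0.4}Id .
$$
By (f), the expected number of eigenvalues of $S_t$ below $1/2$ is at most $de^{0.4k-1.5k}\le de^{-k}$.

Let $D_t$ be the positive part of $\frac12Id-S_t$, and let $Y=X+\int_0^1D_t^{1/2}dW^0_t$. Then $\E|Y-X|^2\le\frac12de^{-k}$. Moreover, $Y$ is the final value of a martingale starting at $0$ whose quadratic variation has density $S_t+D_t\succeq\frac12Id$. The function $\varphi=\dist(\cdot,\sqrt kK)^2$ is convex, and so is $x\mapsto\E\varphi(x+\sqrt{(1-t)/2}\,g)$. Applying It\^o's formula to the latter function along the martingale, we get
$$
\E\varphi(g/\sqrt2)\le\E\varphi(Y)\le\tfrac12de^{-k},
$$
which is (\ref{dist}). Since $\B\subset K$, we have $\|g\|_K\le\sqrt{2k}+\dist(g,\sqrt{2k}K)$. Taking $k=\lceil\ell\rceil$ proves (ii).

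\smallskip
{\it The measure estimate.} Let $z_1,z_2,\dots$ be independent standard Gaussian vectors. Put $K_j=\sqrt{2kj}\,K$ and $e_j=z_j-p_{K_j}(z_j)$. Define $y_1=z_1$ and $y_{j+1}=z_{j+1}-\sqrt2\,e_j$. Since $\sum_j2^{-j/2}\sqrt{2j}\le7$,
$$
y:=\sum_{j\ge1}2^{-j/2}y_j=\sum_{j\ge1}2^{-j/2}p_{K_j}(z_j)\in7\sqrt k\,K .
$$
The vector $e_j$ is determined by $y_1,\dots,y_j$. By the chain rule and (\ref{dist}), the relative entropy of the law of $(y_j)$ with respect to the law of $(z_j)$ is
$$
\sum_j\E|e_j|^2\le d\sum_je^{-kj}\le2de^{-k}.
$$
The vector $\sum_j2^{-j/2}z_j$ has law $\gamma$, so the relative entropy of the law of $y$ with respect to $\gamma$ is at most $2de^{-k}$ too. A probability measure supported on a set $S$ has relative entropy at least $\ln(1/\gamma(S))$. This proves (iii).
\qed

\section{Approximation by polytopes with few vertices}

This section is devoted to the following theorem. Together with Theorem~\ref{reg} and (a), it gives Theorem~C.

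\begin{theorem}\label{approx}
Let $K$ be regular and $1\le s\le\ell^{1/10}$. There are sets $W_0,\dots,W_J\subset K^\circ$ with $|W_j|\le de^{2m_j}$, and a subspace $E$ with $\dim E\le4d\ell^{-8}$, such that
$$
K^\circ\subset H+\frac5s\,\B,\qquad\mbox{where}\quad
H=Cs^2\sum_{j=0}^J2^{-j}\absconv W_j+\sqrt d\,(\B\cap E).
$$
\end{theorem}

The vertices will be sampled from the measure in the next lemma. It is found by a maximum entropy argument. Arguments of this kind were used by Lee \cite{Le} to cover the large spectrum of a set; see also \cite{Fr} for variational proofs of sparsification theorems.

\begin{lemma}\label{meas}
Let $K$ be regular, $s\ge1$ and $Q=196\,ms^2$. There is a measure $\sigma$ on $K^\circ$, of total mass at most $4de^{-m}$, with the following property. For every $b\in K^\circ$ there is a linear function $z$ on $\R^d$ such that
$$
\Big|\,b-\int a\sinh z(a)\,d\sigma(a)\Big|\le\frac2s,\qquad
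\int z\sinh z\,d\sigma\le Q,\qquad \max_{K^\circ}|z|\le98\,ms^3 .
$$
\end{lemma}

\proof
Put $v=7\sqrt m$, $\lambda=vs^2$ and $\Lambda=2\cosh(\lambda v)$, so that $Q=4\lambda v$. For a finite nonnegative measure $\omega$ on $K^\circ$ let
$$
V_\omega(y)=\int\cosh(\lambda\la y,a\ra)\,d\omega(a),\qquad
\Psi(\omega)=-\ln\E e^{-V_\omega(g)}-\Lambda\,\omega(K^\circ).
$$
On $vK$ we have $V_\omega\le\frac12\Lambda\,\omega(K^\circ)$. Therefore Theorem~\ref{reg}(iii) gives
$$
\Psi(\omega)\le2de^{-m}-\tfrac12\Lambda\,\omega(K^\circ).
$$
The functional $\Psi$ is weakly continuous and $\Psi(0)=0$. Hence it has a maximizer $\omega$, and $\sigma=\Lambda\omega$ has mass at most $4de^{-m}$.

Let $U(y)=|y|^2/2+V_\omega(y)$, and let $y$ be a random vector with density proportional to $e^{-U}$. Its law is even. Adding a small point mass at $b\in K^\circ$ to $\omega$ does not increase $\Psi$, so
\begin{equation}\label{first}
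\E e^{\lambda\la y,b\ra}=\E\cosh(\lambda\la y,b\ra)\le\Lambda\qquad\mbox{for all }b\in K^\circ .
\end{equation}
Fix $x\in\R^d$. The addition formula for $\cosh$, the symmetry of $y$ and (\ref{first}) give
\begin{align*}
\E\,[U(y+x)-U(y)]&=\frac{|x|^2}2+\int\E\cosh(\lambda\la y,a\ra)\,\big(\cosh(\lambda\la x,a\ra)-1\big)\,d\omega(a)\\
&\le\frac{|x|^2}2+\int\big(\cosh(\lambda\la x,a\ra)-1\big)\,d\sigma(a)=:\Theta(x).
\end{align*}
By a translation of the variable and Jensen's inequality,
$$
\Lambda\ge\E e^{\lambda\la y,b\ra}=\E e^{\lambda\la y+x,b\ra-U(y+x)+U(y)}\ge e^{\lambda\la x,b\ra-\Theta(x)} .
$$
Thus $\lambda\la x,b\ra-\Theta(x)\le\ln\Lambda\le2\lambda v$ for all $x\in\R^d$ and $b\in K^\circ$.

Given $b$, let $x$ maximize the left hand side, and put $z(a)=\lambda\la x,a\ra$. The gradient vanishes at $x$, that is,
\begin{equation}\label{rep}
b=\frac x\lambda+\int a\sinh z(a)\,d\sigma(a).
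\end{equation}
Substituting (\ref{rep}), we see that the maximum equals
$$
\frac{|x|^2}2+\int(z\sinh z-\cosh z+1)\,d\sigma .
$$
Comparing Taylor series gives $\cosh z-1\le\frac12z\sinh z$. Hence
$$
|x|^2+\int z\sinh z\,d\sigma\le4\lambda v=Q .
$$
In particular $|x|\le2vs$, so $|x|/\lambda\le2/s$. Since $K^\circ\subset\B$, we also have $|z|\le\lambda|x|\le2v^2s^3=98\,ms^3$ on $K^\circ$.
\qed

\noindent{\bf Proof of Theorem~\ref{approx}:}\ \
Take $\sigma$ from Lemma~\ref{meas} and let $\kappa$ be its mass. If $\kappa=0$, then $K^\circ\subset\frac2s\B$ and we are done, so assume $\kappa>0$. The operator $\Sigma=\int a\otimes a\,d\sigma(a)$ has trace at most $4de^{-m}$. Let $E$ be spanned by its eigenvectors with eigenvalue at least $e^{-3m/4}$. Then $\dim E\le4de^{-m/4}\le4d\ell^{-8}$.

By (c) and Theorem~\ref{reg}(ii), $K^\circ$ has a $(1/s)$-net ${\cal N}\subset K^\circ$ with $\ln|{\cal N}|\le Cs^2\ell$. Put $J=\lceil\log_2(98s^3)\rceil$. Fix $b\in\cal N$, take its function $z$, and write $f=\sinh z$. We split the integral $\int af(a)\,d\sigma(a)$ as $h_*+h_0+\dots+h_J$. Here $h_*$ is the integral over $\{|z|\le m/2\}$, and $h_j$ is the integral over $I_j=\{m_j/2<|z|\le m_j\}$.

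\smallskip
\noindent{\it The term $h_*$.} Since $\sinh^2z\le e^{|z|}z\sinh z$, the Cauchy--Schwarz inequality gives, for a unit vector $\theta$,
$$
\la h_*,\theta\ra^2\le e^{m/2}Q\,\la\Sigma\theta,\theta\ra .
$$
If $\theta\perp E$, this is at most $Qe^{-m/4}\le s^{-2}$. For any $\theta$ it is at most $4dQe^{-m/2}\le d$. Thus
$$
h_*\in\sqrt d\,(\B\cap E)+\tfrac1s\B .
$$

\noindent{\it The terms $h_j$.} On $I_j$ we have $|f|\le e^{m_j}$, and
$$
\int_{I_j}|f|\,d\sigma\le\frac{2Q}{m_j}=392\,s^22^{-j}=:\mu_j .
$$
Let $a_1,\dots,a_N$, where $N=\lceil de^{m_j}\rceil$, be independent points with law $\sigma/\kappa$. Put
$$
\hat h_j=\frac\kappa N\sum_{i:\ a_i\in I_j}f(a_i)\,a_i .
$$
The expected sum of the absolute values of the coefficients is at most $\mu_j$. Also $\E\hat h_j=h_j$, and
$$
\E|\hat h_j-h_j|^2\le\frac\kappa N\int_{I_j}f^2\,d\sigma\le4e^{-m}\mu_j .
$$
By Markov's inequality, with probability at least $1/2$,
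\begin{equation}\label{sample}
\dist\big(h_j,\ 4\mu_j\absconv\{a_i\}_{i\le N}\big)\le4\sqrt{e^{-m}\mu_j}.
\end{equation}

The law of the sample does not depend on $b$. For each $j$ take $\lceil\ell^2\rceil$ independent samples, and let $W_j$ be their union. Then $|W_j|\le de^{2m_j}$. Since $(J+1)\,|{\cal N}|\,2^{-\ell^2}<1$, we can choose the samples so that for every $b\in\cal N$ and every $j$ at least one of them satisfies (\ref{sample}).

The errors in (\ref{sample}) add up to at most $Cse^{-m/2}\le1/s$. Adding $1/s$ for $h_*$, $2/s$ from Lemma~\ref{meas} and $1/s$ for the net, we obtain the theorem.
\qed

\section{The volume ratio in the general case}

We need an operator from $L$ into $K$ with small norm and large determinant. We first show that any set of matrices whose Gaussian measure is not too small is close to a matrix with large determinant. Then we find such a set on which the norm is small.

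\subsection{A lower bound for the determinant}

\begin{lemma}\label{det}
Let $\cal S$ be a closed set of $d\times d$ matrices with $\gamma({\cal S})\ge\exp(-d^2\ell^{-6})$. Then there are $M\in\cal S$ and an orthogonal matrix $O$ such that
$$
|\det(M+O)|^{1/d}\ge c\sqrt d .
$$
\end{lemma}

\proof
By Gaussian concentration, with probability at least $3/4$ there is $M\in\cal S$ with $\|G-M\|_{HS}\le2d\ell^{-3}$.

Let $k=\lceil d/\ell\rceil$. For $k\le j<d$, apply (g) to the first $d-j$ columns of $G$ with $t=j/(4\sqrt d)$. Note that $\sqrt d-\sqrt{d-j}\ge j/(2\sqrt d)$. We get
$$
s_{d-j}(G)\ge\frac j{4\sqrt d}\qquad\mbox{for all }k\le j<d,
$$
with probability at least $1-d\exp(-d/(32\ell^2))\ge3/4$.

Fix $G$ with both properties. Then $s_{k+1}(G-M)\le\|G-M\|_{HS}/\sqrt k\le2\sqrt d\,\ell^{-5/2}$. Therefore, for $k\le j<d-k$,
$$
s_{d-j-k}(M)\ge s_{d-j}(G)-s_{k+1}(G-M)\ge\frac j{8\sqrt d}.
$$
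Let $O$ be an orthogonal factor in the polar decomposition of $M$. The singular values of $M+O$ are $s_i(M)+1$. Hence
$$
|\det(M+O)|\ge\prod_{j=k}^{d-k-1}\frac j{8\sqrt d}\ge\frac{d!}{d^{2k}(8\sqrt d)^d}.
$$
It remains to use $d!\ge(d/e)^d$ and $d^{2k}\le e^{4d}$.
\qed

\subsection{An upper bound for the norm}

\begin{prop}\label{norm}
Let $K$ and $L^\circ$ be regular, and let $1\le s\le\ell^{1/10}$. With probability at least $\exp(-d^2\ell^{-6})$ one has
$$
\max_{a\in L,\ b\in K^\circ}\la Ga,b\ra\le C\left(s^4\sqrt m+\frac{\sqrt\ell}s\right).
$$
\end{prop}

\proof
Apply Theorem~\ref{approx} to $L^\circ$ and to $K$. We obtain $W_j,E,H$ approximating $L$, and $W_j',E',H'$ approximating $K^\circ$. The sets $H$ and $H'$ are compact, convex and $0$-symmetric. Consider the sets of errors
$$
R=\{a-p_H(a)\ |\ a\in L\},\qquad R'=\{b-p_{H'}(b)\ |\ b\in K^\circ\}.
$$
They are $0$-symmetric and have radius at most $5/s$. They need not lie in $L$ and $K^\circ$, but they are $1$-Lipschitz images of these bodies. So $w(R),w(R')\le C\sqrt\ell$ by (c) and Theorem~\ref{reg}(ii).

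Put $\tau_j=7\sqrt{3m_j}$, and fix orthonormal bases of $E$ and $E'$. We impose the following conditions on $G$.
\begin{itemize}
\item[1.] $Gu\in\tau_jK$ for all $u\in W_j$, and $G^Tu'\in\tau_jL^\circ$ for all $u'\in W_j'$, for every $j$.
\item[2.] All coordinates of $Ge$ and $G^Te'$ are at most $d^{-3}$ in absolute value, where $e$ and $e'$ run over the two bases.
\item[3.] $\la Gr,r'\ra\le C\sqrt\ell/s$ for all $r\in R$ and $r'\in R'$.
\end{itemize}
Each of them describes a closed $0$-symmetric convex set of matrices.

The vector $Gu$ is distributed as $|u|g$, and $|u|\le1$. By Theorem~\ref{reg}(iii), a single requirement of level $j$ in Condition~1 has probability at least $\exp(-2de^{-3m_j})$. There are at most $2de^{2m_j}$ of them. The requirement on one basis vector in Condition~2 has probability at least $(d^{-3}/2)^d\ge e^{-4d\ell}$, and there are at most $8d\ell^{-8}$ such vectors. By Chevet's and Markov's inequalities, Condition~3 has probability at least $1/2$ for a suitable $C$. Now (d) shows that all the conditions hold together with probability at least
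$$
\frac12\exp\Big(-4d^2\sum_je^{-m_j}-32\,d^2\ell^{-7}\Big)\ge\exp(-d^2\ell^{-6}).
$$

Assume that they hold, and let $a\in L$, $b\in K^\circ$. Put $h=p_H(a)$, $r=a-h$, $h'=p_{H'}(b)$ and $r'=b-h'$. Then
\begin{equation}\label{four}
\la Ga,b\ra=\la Gh,b\ra+\la Ga,h'\ra-\la Gh,h'\ra+\la Gr,r'\ra .
\end{equation}
Write $h=h_1+h_2$ with $h_1\in Cs^2\sum_j2^{-j}\absconv W_j$ and $h_2\in\sqrt d\,(\B\cap E)$. Split $h'=h_1'+h_2'$ in the same way. Condition~1 gives
$$
\|Gh_1\|_K\le Cs^2\sum_j2^{-j}\tau_j\le Cs^2\sqrt m,
$$
and likewise $\|G^Th_1'\|_{L^\circ}\le Cs^2\sqrt m$. Condition~2 gives $|Gh_2|\le d^{-3/2}$ and $|G^Th_2'|\le d^{-3/2}$. As $|a|,|b|\le1$, the first two terms in (\ref{four}) are at most $Cs^2\sqrt m$ in absolute value.

For the third term, note that $W_j\subset L$ and $W_j'\subset K^\circ$. Hence $h_1\in Cs^2L$ and $h_1'\in Cs^2K^\circ$. Also $|h'|\le|b|\le1$. Therefore
$$
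|\la Gh,h'\ra|\le|\la Gh_1,h_1'\ra|+|\la h_1,G^Th_2'\ra|+|\la Gh_2,h'\ra|\le Cs^4\sqrt m .
$$
The last term in (\ref{four}) is controlled by Condition~3.
\qed

\noindent{\bf Proof of Theorem~A:}\ \
Move the barycenter of $K$ to the origin. The body $L-L$ contains a translate of $L$, so (a) gives
$$
\vr(K,L)\le8\,\vr(K\cap-K,\ L-L).
$$
We may thus assume that $K$ and $L$ are $0$-symmetric. By Theorem~\ref{reg} we may also assume that $K$ and $L^\circ$ are regular. Then $\vol(K)^{1/d}\le C$ and, by (a), $\vol(L)^{1/d}\ge c/d$.

Choose $s=(\ell/m)^{1/10}$. The bound in Proposition~\ref{norm} becomes $\beta=C\ell^{2/5}m^{1/10}$. Apply Lemma~\ref{det} to the set of all $M$ with $ML\subset\beta K$. We get such an $M$ and an orthogonal $O$ with $|\det(M+O)|^{1/d}\ge c\sqrt d$. Since $OL\subset\B\subset K$, the operator $T=(M+O)/(\beta+1)$ maps $L$ into $K$. Consequently
$$
\vr(K,L)\le\frac{(\beta+1)\,\vol(K)^{1/d}}{c\sqrt d\,\vol(L)^{1/d}}\le C\sqrt d\,\ell^{2/5}m^{1/10},
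$$
as claimed.
\qed

\noindent{\bf Remarks.}

\noindent{\bf 1.} If $L$ is a $0$-symmetric polytope with $N$ vertices, no approximation is needed. Take $k=\lceil\ln(2N\ell^6/d)\rceil$ and require $Gu\in7\sqrt k\,K$ for every vertex $u$. By (d) and Theorem~\ref{reg}(iii), this has probability at least $\exp(-d^2\ell^{-6})$. The proof above then gives, for every $K$,
$$
\vr(K,L)\le C\sqrt{d\,\ln\Big(\frac{N\ln d}d\Big)} .
$$

\noindent{\bf 2.} The exponent $2/5$ comes from the factor $s^2$ in Theorem~\ref{approx}, which enters the third term of (\ref{four}) twice. We have no reason to think that this exponent is optimal.

\end{document}
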